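\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{fact}[teor]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[teor]{Example}

\newcommand{\F}{\mathbf{F}_p}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\PG}{\mathrm{PG}(2,p)}

\begin{document}
\title{Planes of prime order: the Bir\'o--Lev uncertainty conjecture and codewords of small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq7$ be a prime, let $f:\F^2\to\bC$ be nonzero, and let $S$ and $X$ be the supports of $f$ and of its Fourier transform. Bir\'o and Lev conjectured that
$\frac1k\min\{|S|,|X|\}+\frac1{p+1-k}\max\{|S|,|X|\}\geq p+1$
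for $1\leq k\leq p$, unless $S$ or $X$ lies on few lines. We obtain two kinds of results by working in characteristic $p$. First, we decide the conjecture for every $k<p/2$: it is true for $k\leq2$ and false for all other $k$ in this range. We also prove it for $k\geq p+1-\sqrt p/3$, by showing that if $|S||X|\leq Kp^2$ with $K\leq p/5$, then $f$ is a linear combination of at most $10K$ characters restricted to cosets. Second, we show that every word of weight less than $(p+5)(2p+1)/9$ in the code of the plane $\PG$ is supported on fewer than $(p+5)/3$ lines. The leading constant $2/9$ is optimal.
\end{abstract}

\section{Introduction}

The shifting method of Van Lint and Wilson \cite{lw} rests on a simple observation. Multiplying a word by a character moves its Fourier zeros but leaves its support unchanged, so a word with many independent shifts has large weight. Feng, Hollmann and Xiang \cite{fhx} developed the method for abelian codes. They used it to sharpen the Donoho--Stark inequality $|S||X|\geq|G|$ \cite{ds}, where $S$ and $X$ are the supports of a nonzero function $f$ on a finite abelian group $G$ and of its Fourier transform. Equality holds exactly for the multiples of a character restricted to a coset. We call these functions \emph{extremal}.

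For complex functions on a group of prime order $p$, the much stronger inequality $|S|+|X|\geq p+1$ holds \cite{tao}. On $G=\F^2$ it fails, because of the lines. Bir\'o and Lev \cite{bl} conjectured that lines are the only obstruction, in the following sense. For $1\leq k\leq p$, every nonzero $f:\F^2\to\bC$ should satisfy
\begin{equation}\label{BL}
\frac1k\min\{|S|,|X|\}+\frac1{p+1-k}\max\{|S|,|X|\}\geq p+1,
\end{equation}
unless $S$ or $X$ is a dense subset of a union of few lines. They also suggested a precise form of the exception, which leads to the statement
\begin{quote}
$B(k)$: inequality (\ref{BL}) holds whenever neither $S$ nor $X$ can be covered by fewer than $\min\{k,p+1-k\}$ lines.
\end{quote}
The cases $k=1$ and $k=p$ follow from Meshulam's inequality \cite{mes}. Bir\'o and Lev proved the case $k=p-1$, a partial result for $k=p-2$, and the case $k=2$ for rational-valued $f$. For complex $f$ and $k=2,3$ they obtained bounds in which the larger support has order $p^{3/2}$ and $p^{4/3}$, in place of $p^2$. They also classified the functions with $|S||X|<3p(p-2)$. We know of no later progress on the conjecture.

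Our approach is to multiply words by polynomials in characteristic $p$, which resembles shifting by characters. Section~\ref{pre} collects the background. In Section~\ref{shi} we show that a sparse word with many vanishing moments fills a large part of each component of a curve of low degree. Over a prime field, the St\"ohr--Voloch bound \cite{sv} then forces these components to be lines.

Section~\ref{cod} gives a first application. Sz\H{o}nyi and Weiner \cite{sw} proved that words of weight up to order $q^{3/2}$ in the code of $\mathrm{PG}(2,q)$ are supported on few lines. For square $q$ this order cannot be improved, since Hermitian curves are codewords \cite{bbw}. For prime $q=p$ we extend the range to $(p+5)(2p+1)/9$, and we show that this is optimal up to $p/3$ when $p\equiv1\pmod3$.

In Section~\ref{red} we pass from complex functions to characteristic $p$. We deduce that $|S|+3|X|\geq p(p+4)/2$ unless $X$ has more than $(p+1)/2$ points on a line. In Section~\ref{small} we prove $B(2)$, and we use Sali\'e sums to show that $B(k)$ is false for $3\leq k<p/2$. So the conjecture fails as stated. Section~\ref{con} shows what remains true. There we describe all functions with $|S||X|\leq p^3/5$, prove $B(k)$ for $k\geq p+1-\sqrt p/3$, and prove a corrected inequality for every $k\geq2$.

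Several ingredients are due to others. Shifting for Reed--Muller and geometric codes appears in \cite{pel}. Theorem~\ref{curve} is a variant of Cayley--Bacharach results of Ellia and Peskine \cite{ep} and of Lopez and Pirola \cite{lp}; see \cite{cou} for related work on codes. Reduction modulo $\zeta-1$, for a $p$-th root of unity $\zeta$, comes from proofs of the uncertainty principle for groups of prime order \cite{fre,ggi}.

\section{Preliminaries}\label{pre}

Throughout, $p\geq7$ is a prime, $G=\F^2$ and $\zeta=e^{2\pi i/p}$. For $f:G\to\bC$ we put
\[\hat f(\xi)=\sum_{x\in G}f(x)\zeta^{-x\cdot\xi},\qquad S=\supp(f),\qquad X=\supp(\hat f).\]
By Fourier inversion, the roles of $S$ and $X$ can be interchanged in any statement about all functions.

Fix one generator $v$ of each subgroup of order $p$ of $G$. Sums and products over $v$ run over these generators. We say that a line $b+\F v$ has \emph{direction} $v$, and that a line $\{\xi\mid v\cdot\xi=a\}$ has \emph{normal} $v$. Let $\ell$ have direction $v$, let $m$ have normal $v$, and fix $\eta\in m$. Define
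\[E_{\ell,m}(x)=\zeta^{\eta\cdot x}\ \text{ for }x\in\ell,\qquad E_{\ell,m}(x)=0\ \text{ otherwise}.\]
This extremal function has support $\ell$, and its Fourier transform is a multiple of a character restricted to $m$. For fixed $\ell$, different lines $m$ give non-proportional characters on $\ell$, and the same holds with $\ell$ and $m$ interchanged.

\begin{fact}[\cite{tao}]\label{cheb}
Every nonzero $\varphi:\F\to\bC$ satisfies $|\supp(\varphi)|+|\supp(\hat\varphi)|\geq p+1$.
\end{fact}

The next lemma is the argument of Meshulam \cite{mes}.

\begin{lem}\label{fib}
Suppose that $X$ meets exactly $n$ lines with normal $v$, and that one of them contains exactly $j\geq1$ points of $X$. Then $S$ meets at least $p+1-j$ lines with direction $v$, and every such line that meets $S$ contains at least $p+1-n$ points of $S$. In particular, $|S|\geq p(p+2-j-n)$.
\end{lem}
\begin{proof}
We may take $v=(1,0)$. Put $\varphi(\xi_1,x_2)=\sum_{x_1}f(x_1,x_2)\zeta^{-x_1\xi_1}$. For some $a$, the transform of $\varphi(a,\cdot)$ has exactly $j$ nonzero values. By Fact~\ref{cheb}, $\varphi(a,x_2)\neq0$ for at least $p+1-j$ values of $x_2$. Each nonzero function $f(\cdot,x_2)$ has a transform with at most $n$ nonzero values, so it has at least $p+1-n$ nonzero values itself. Finally, $(p+1-j)(p+1-n)=p(p+2-j-n)+(j-1)(n-1)$.
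\end{proof}

A polynomial in $\F[x_1,x_2]$ is \emph{reduced} if its degree in each variable is less than $p$. Each function $F:G\to\F$ is given by a unique reduced polynomial. Its degree $\deg F$ is the least degree of any polynomial that represents $F$, so it does not depend on the choice of coordinates. The \emph{top form} of a nonzero $F$ is the homogeneous part of degree $\deg F$ of its reduced polynomial. We need three known facts on Reed--Muller codes.

\begin{fact}[\cite{dgm,geil}]\label{rm}
Let $F:G\to\F$ be nonzero, with $\deg F\leq d$.
\begin{enumerate}
\item[(i)] If $d<2p-2$, then $\sum_{x\in G}F(x)=0$.
\item[(ii)] $|\supp(F)|\geq p(p-d)$.
\item[(iii)] If $1\leq d\leq p-1$ and $|\supp(F)|<(p-1)(p+1-d)$, then $\supp(F)$ is a union of $p-d$ parallel lines.
\end{enumerate}
\end{fact}

Write $T_vF(x)=F(x+v)$ and $\Delta_v=T_v-1$, and let $\Delta_1,\Delta_2$ be the differences along the two unit vectors. Let $\partial_v$ be the formal derivative along $v$. The operator $\Delta_v$ maps reduced polynomials to reduced polynomials. If $F$ has degree $d$ and top form $\Phi$, then $\Delta_vF$ has degree at most $d-1$, and its part of degree $d-1$ is $\partial_v\Phi$.

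\begin{lem}\label{diff}
(i) If $\Delta_1^a\Delta_2^bF=0$ whenever $a+b=r+1$, then $\deg F\leq r$.\\
(ii) If $\deg\Delta_vF\leq\delta$ and $\delta\geq p-2$, then $\deg F\leq\delta+1$.
\end{lem}
\begin{proof}
(i) If $\gamma x_1^ax_2^b$ is a term of the top form of $F$, then $\Delta_1^a\Delta_2^bF=a!\,b!\,\gamma\neq0$. Hence $a+b\leq r$.

(ii) Take $v=(1,0)$. The terms of $F$ that involve $x_1$ have degree at most $\delta+1$. The other terms have degree at most $p-1\leq\delta+1$.
\end{proof}

The last fact is where it matters that the field is prime.

\begin{fact}[St\"ohr--Voloch \cite{sv}; see also \cite{rvz}]\label{stv}
An irreducible ternary form over $\F$ of degree $e$, with $2\leq e<p$, has at most $e(e+p-1)/2$ zeros in $\PG$.
\end{fact}

The references treat absolutely irreducible forms. For any other irreducible form, each rational zero lies on two conjugate factors, and B\'ezout's theorem gives the smaller bound $e^2/4$.

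\section{Shifting for plane codes}\label{shi}

Fix a representing vector for each point of $\PG$, taking $(x_1,x_2,1)$ for the points of $G$. Ternary forms then have well-defined values at points. A \emph{word} is a function $c:\PG\to\F$. We say that $c$ \emph{annihilates degree} $r$ if $\sum_Pc(P)Q(P)=0$ for every form $Q$ of degree $r$. For $r<0$ this condition is empty.

For a set $\Gamma$ of points, let $H_\Gamma(i)$ be the dimension of the space of restrictions to $\Gamma$ of the forms of degree $i$. This function is nondecreasing. Indeed, it is unchanged by field extension, and over a large field we can multiply by a linear form that has no zero in $\Gamma$.

The first rule below resembles the shifting rule of \cite{fhx}. The second is a version of the product argument of \cite{lw}.

\begin{lem}\label{rules}
Let $c$ be a word with support $\Gamma$ that annihilates degree $r$.
\begin{enumerate}
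\item{}[shifting] If $Q$ is a form of degree $e$, then $Qc$ annihilates degree $r-e$. Its support consists of the points of $\Gamma$ where $Q\neq0$.
\item{}[counting] If $i,i'\geq0$ and $i+i'\leq r$, then $|\Gamma|\geq H_\Gamma(i)+H_\Gamma(i')$.
\end{enumerate}
\end{lem}
\begin{proof}
Rule 1 is immediate. For rule 2, the shifts $Qc$ with $\deg Q=i$ form a subspace of $\F^\Gamma$ of dimension $H_\Gamma(i)$. By rule 1, it is orthogonal to a subspace of dimension $H_\Gamma(r-i)\geq H_\Gamma(i')$.
\end{proof}

\begin{teor}\label{curve}
Let $c$ be a nonzero word with support $\Gamma$ that annihilates degree $r\geq0$. Let $C$ be a nonzero form of least degree $h$ that vanishes on $\Gamma$.
\begin{enumerate}
\item[(i)] If $D$ is an irreducible factor of $C$ of degree $e$, then at least $e(r+3-h)$ points of $\Gamma$ are zeros of $D$ but not of $C/D$. Consequently, $|\Gamma|\geq h(r+3-h)$.
\item[(ii)] If $h>(r+3)/2$, then $|\Gamma|\geq(r+2)(r+4)/4$.
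\end{enumerate}
\end{teor}
\begin{proof}
(i) Shift $c$ by $C/D$. The new word annihilates degree $r'=r-h+e$, and $D$ vanishes on its support $\Gamma'$. No nonzero form $Q$ of degree less than $e$ vanishes on $\Gamma'$, since otherwise $QC/D$ would contradict the choice of $h$. In particular $\Gamma'\neq\emptyset$, and $C$ is squarefree. We must show that $|\Gamma'|\geq e(r'+3-e)$. For $r'<0$ the right side is at most $1$, so assume $r'\geq0$.

Let $j$ be the least degree of a form that vanishes on $\Gamma'$ and is not divisible by $D$. Such forms exist, because the three forms $x_a^px_b-x_ax_b^p$ vanish at all points and have no common factor. We have $j\geq e$, and $|\Gamma'|\leq ej$ by B\'ezout's theorem. For $0\leq i<j$, the forms of degree $i$ that vanish on $\Gamma'$ are exactly the multiples of $D$. Therefore
\[H_{\Gamma'}(i)\geq\frac{(i+1)(i+2)}2-\frac{(i-e+1)(i-e+2)}2=\frac{e(2i+3-e)}2.\]
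If $2(j-1)\leq r'$, then rule 2 gives $|\Gamma'|\geq e(2j+1-e)>ej$, which is impossible. Hence $\lceil r'/2\rceil\leq j-1$. Now rule 2, with $i=\lfloor r'/2\rfloor$ and $i'=\lceil r'/2\rceil$, gives $|\Gamma'|\geq e(r'+3-e)$. The sets $\Gamma'$ for different factors are disjoint, so the last claim follows by summation.

(ii) Here $H_\Gamma(i)=(i+1)(i+2)/2$ for $i\leq\lceil r/2\rceil$. Apply rule 2 with $i=\lfloor r/2\rfloor$ and $i'=\lceil r/2\rceil$.
\end{proof}

Call a set $Y\subseteq G$ \emph{$r$-independent} if every function $Y\to\F$ is the restriction of a polynomial of degree at most $r$. Equivalently, no nonzero word supported in $Y$ annihilates degree $r$.

\begin{cor}\label{ind}
Let $r\geq0$. A set $Y\subseteq G$ is $r$-independent in each of the following cases.
\begin{enumerate}
\item[(i)] $|Y|\leq2r+1$, and no line contains more than $r+1$ points of $Y$.
\item[(ii)] $r\leq p-1$, $6|Y|<p(2r+6-p)$, and no line contains more than $(p+1)/2$ points of $Y$.
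\end{enumerate}
\end{cor}
\begin{proof}
Suppose not, and apply Theorem~\ref{curve} to a word with support $\Gamma\subseteq Y$.

(i) If $h=1$, then $\Gamma$ has at least $r+2$ collinear points. If $2\leq h\leq(r+3)/2$, then $|\Gamma|\geq2(r+1)$. In the remaining case $|\Gamma|\geq(r+2)(r+4)/4>2r+1$. Each case is a contradiction.

(ii) Put $R=r+3$. The hypothesis reads $6|Y|<p(2R-p)$, so $2R>p$. If $h>R/2$, then $6|\Gamma|\geq\frac32(R^2-1)\geq p(2R-p)$, because $R^2+2(R-p)^2\geq3$. So we may assume that $h\leq R/2$, and then $h<p$.

Let $D$ be an irreducible factor of $C$ of degree $e$. If $e=1$, the hypothesis on lines gives $R-h\leq(p+1)/2$. If $e\geq2$, Fact~\ref{stv} gives $R-h\leq(p+e-1)/2$. In both cases $R-h\leq(p+h)/2$, that is, $h\geq(2R-p)/3$. Since $h(R-h)$ increases for $h\leq R/2$,
\[|\Gamma|\geq h(R-h)\geq\frac{(2R-p)(R+p)}9\geq\frac{p(2R-p)}6.\]
This is again a contradiction.
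\end{proof}

\section{Codewords of small weight}\label{cod}

The \emph{code of} $\PG$ is the $\F$-span of the indicator functions of the projective lines. This section is not needed in the rest of the paper.

\begin{teor}\label{code}
Let $c$ be a nonzero word of the code of $\PG$, of weight $w<(p+5)(2p+1)/9$. Then its support is covered by $h<(p+5)/3$ lines. Each of these lines contains at least $p+2-h$ points of the support that lie on none of the others. In particular,
\[h(p+2-h)\leq w\leq hp+1.\]
\end{teor}
\begin{proof}
The value of a form of degree $p-1$ at a point does not depend on the representing vector. By Fact~\ref{rm}(i), its sum over a two-dimensional subspace is zero, and hence so is its sum over a projective line. Thus $c$ annihilates degree $p-1$, and we apply Theorem~\ref{curve} with $r=p-1$.

Since $p\geq7$, we have $(p+5)(2p+1)/9\leq(p+1)(p+3)/4$. So $h\leq(p+2)/2$ by part (ii). By part (i),
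\[h(p+2-h)\leq w<\frac{p+5}3\Bigl(p+2-\frac{p+5}3\Bigr),\]
and therefore $h<(p+5)/3$. If $C$ had an irreducible factor of degree at least $2$, then part (i) and Fact~\ref{stv} would give $p+2-h\leq(p+h-1)/2$, that is, $h\geq(p+5)/3$. Hence $C$ is a product of $h$ linear forms. Part (i) now gives the count on each line, and $h$ lines cover at most $hp+1$ points.
\end{proof}

The following example uses a Fermat curve with many rational points; compare \cite{rvz}.

\begin{exa}
Let $p=3n+1$, so that the bound in Theorem~\ref{code} is $2n^2+5n+2$. The code contains the constant $1$, which is the sum of all lines, and $1-\lambda^{p-1}$ for each nonzero linear form $\lambda$. The powers $\lambda^{p-1}$ span all forms of degree $p-1$. Hence
\[c=(x_1^n-x_2^n)(x_2^n-x_3^n)(x_3^n-x_1^n)\]
is a codeword. Its support has $2n$ points on each coordinate line and $2n^2$ further points, so its weight is $2n^2+6n$.

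At the $2n^2$ further points, $x_1^n,x_2^n,x_3^n$ are the three cube roots of unity. These points therefore lie on the smooth curve $x_1^n+x_2^n+x_3^n=0$, and no line contains more than $n$ of them. So at least $2n=2(p-1)/3$ lines are needed to cover the support, and the conclusion of Theorem~\ref{code} fails.
\end{exa}

\section{Shifting for complex functions}\label{red}

Let $\varpi=\zeta-1$, and let $\cO$ be the localization of $\mathbf{Z}[\zeta]$ at the prime $(\varpi)$. This is a discrete valuation ring with residue field $\F$. A bar denotes reduction modulo $\varpi$.

For $A,B\subseteq G$, let $W(A,B)$ be the space of functions $g:G\to\bQ(\zeta)$ with $\supp(g)\subseteq A$ and $\supp(\hat g)\subseteq B$. These are linear conditions with coefficients in $\bQ(\zeta)$. So every complex function that satisfies them lies in the complex span of $W(A,B)$.

Let $\overline W(A,B)$ consist of the reductions of the $\cO$-valued members of $W(A,B)$. These members form a direct summand of $\cO^G$, and hence
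\begin{equation}\label{dim}
\dim_{\F}\overline W(A,B)=\dim_{\bQ(\zeta)}W(A,B).
\end{equation}
In particular, for each nonzero $f$ there is a nonzero $F\in\overline W(S,X)$, and $\supp(F)\subseteq S$.

\begin{lem}\label{lift}
Let $g:G\to\cO$.
\begin{enumerate}
\item{}[shifting] Let $m=\{\xi\mid v\cdot\xi=a\}$. Then $T_vg-\zeta^ag$ has Fourier support $\supp(\hat g)\setminus m$, and its reduction is $\Delta_v\bar g$.
\item{}[reduction] If $\supp(\hat g)$ is contained in an $r$-independent set $Y$, then $\deg\bar g\leq r$.
\end{enumerate}
\end{lem}
\begin{proof}
Rule 1 holds because $T_v$ multiplies $\hat g(\xi)$ by $\zeta^{v\cdot\xi}$.

For rule 2, put $u_i(\xi)=(\zeta^{\xi_i}-1)/\varpi$. Then $u_i(\xi)\in\cO$, and its reduction is $\xi_i$. By Nakayama's lemma, the monomials $u_1^au_2^b$ with $a+b\leq r$ span $\cO^Y$ over $\cO$. So if $a'+b'=r+1$, then
\[u_1^{a'}u_2^{b'}=\sum_{a+b\leq r}\gamma_{ab}\,u_1^au_2^b\quad\text{on }Y,\qquad\text{with }\gamma_{ab}\in\cO.\]
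The operator $\Delta_i$ multiplies $\hat g$ by $\varpi u_i$. Therefore
\[\Delta_1^{a'}\Delta_2^{b'}g=\sum_{a+b\leq r}\gamma_{ab}\,\varpi^{r+1-a-b}\,\Delta_1^a\Delta_2^bg\equiv0\pmod\varpi.\]
Now apply Lemma~\ref{diff}(i).
\end{proof}

Our first consequence is an additive uncertainty principle for the plane.

\begin{teor}\label{add}
Let $f:G\to\bC$ be nonzero. If no line contains more than $(p+1)/2$ points of $X$, then
\[|S|+3|X|\geq\frac{p(p+4)}2.\]
\end{teor}
\begin{proof}
Take a nonzero $F\in\overline W(S,X)$ and put $d=\min\{\deg F,p\}$. By Fact~\ref{rm}(ii), $|S|\geq p(p-d)$. This suffices if $d=0$. Otherwise $X$ is not $(d-1)$-independent, by Lemma~\ref{lift}. Corollary~\ref{ind}(ii) then gives $3|X|\geq p(d+2-p/2)$, and we add the two inequalities.
\end{proof}

The bound is attained up to $3/2$ when $X$ consists of $(p+1)/2$ collinear points and $S$ of $(p+1)/2$ parallel lines. Example~\ref{salie} below shows that the main term $p^2/2$ cannot be increased, even if no three points of $X$ are collinear.

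\section{The conjecture for $k<p/2$}\label{small}

We begin with the case $k=2$, for arbitrary complex functions.

\begin{teor}\label{two}
Let $f:G\to\bC$ be nonzero, with $|X|\leq|S|$. If $X$ is not contained in a line, then
\[\frac{|X|}2+\frac{|S|}{p-1}\geq p+1.\]
\end{teor}
\begin{proof}
The claim is clear if $|X|\geq2p-2$. So assume that $3\leq|X|\leq2p-3$. We must show that $|S|\geq(p-1)(p+1-|X|/2)$.

Suppose first that some line $m$ contains at least $|X|/2+1$ points of $X$. Let $X$ meet $n\geq2$ lines parallel to $m$, counting $m$, and let one of the others contain $j\geq 1$ points of $X$. Then $j+n-2\leq|X\setminus m|\leq|X|/2-1$. Lemma~\ref{fib} gives $|S|\geq p(p+1-|X|/2)$, which is enough.

Now suppose that there is no such line, and put $d=\lfloor|X|/2\rfloor$. Then $1\leq d\leq p-2$, and no line contains more than $d+1$ points of $X$. By Corollary~\ref{ind}(i), $X$ is $d$-independent. By Lemma~\ref{lift}, $S$ contains the support of a nonzero function of degree at most $d$. Assume for a contradiction that
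\[|S|<(p-1)(p+1-d)=p(p-d)+d-1.\]
By Fact~\ref{rm}(iii), $S$ then contains $p-d$ full lines with a common direction $v$.

Let $X$ meet $n\geq2$ lines with normal $v$, and let $j$ be the least number of points of $X$ on one of them. Then $nj\leq2d+1$. By Lemma~\ref{fib}, $S$ has at least $(d+1-j)(p+1-n)$ points outside the $p-d$ full lines. This number is at least $d$ in each of the following cases.
\begin{itemize}
\item If $j=1$, this holds because $n\leq p$.
\item If $n=2$, then $j\leq d$, and the product is at least $p-1$.
\item If $j\geq2$ and $n\geq3$, then $n\leq d\leq p-2$ and $j\leq(2d+1)/3$. So the two factors are at least $(d+2)/3$ and $3$.
\end{itemize}
Hence $|S|\geq p(p-d)+d$, a contradiction.
\end{proof}

For larger $k$, conics are a second obstruction.

\begin{exa}\label{salie}
Let $\chi$ be the quadratic character of $\F$, with $\chi(0)=0$, and let $\gamma=\sum_y\chi(y)\zeta^y\neq0$. For a nonzero square $c$, define $f_c(x)=\chi(x_1)$ if $x_1x_2=c$, and $f_c(x)=0$ otherwise. Sali\'e's evaluation (see \cite[Ch.~12]{ik}) states that
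\[\sum_{y\neq0}\chi(y)\zeta^{ay+b/y}=\gamma\,\chi(a)\sum_{z^2=4ab}\zeta^z\qquad(a\neq0).\]
It follows that
\[\hat f_c(\xi)=\gamma\,\chi(-\xi_1)\sum_{z^2=4c\xi_1\xi_2}\zeta^z\quad(\xi_1\neq0),\qquad\hat f_c(0,\xi_2)=\gamma\,\chi(-\xi_2).\]
Recall that fewer than $p$ distinct powers of $\zeta$ are linearly independent over $\bQ$.

(a) For $f=f_1$, the set $S$ is a hyperbola. The set $X$ consists of the nonzero points of the two axes and the points where $\xi_1\xi_2$ is a nonzero square. Thus $|S|=p-1$ and $|X|=(p-1)(p+3)/2$.

(b) For $f=f_1-f_4$, the transform vanishes on the axes and where $\xi_1\xi_2$ is a nonsquare. Where $4\xi_1\xi_2=z^2\neq0$, it equals $\pm\gamma(\zeta^z+\zeta^{-z}-\zeta^{2z}-\zeta^{-2z})\neq0$. Thus $|S|=2(p-1)$ and $|X|=(p-1)^2/2$.
\end{exa}

\begin{teor}\label{main}
For $1\leq k<p/2$, the statement $B(k)$ is true if and only if $k\leq2$.
\end{teor}
\begin{proof}
The case $k=1$ is Meshulam's inequality \cite{mes}. The case $k=2$ is Theorem~\ref{two}, after interchanging $S$ and $X$ if necessary.

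For the function in Example~\ref{salie}(a), the left side of (\ref{BL}) equals
\[\frac{p-1}k+\frac{(p-1)(p+3)}{2(p+1-k)}=(p+1)\left(1-\frac{(k-2)\bigl(\frac{p-1}2-k\bigr)}{k(p+1-k)}\right).\]
This is less than $p+1$ for $3\leq k\leq(p-3)/2$. No line contains three points of $S$, so covering $S$ takes at least $(p-1)/2$ lines. Since $|X|>p^2/2$, covering $X$ takes more than $p/2$ lines. So $B(k)$ fails for these $k$.

For $k=(p-1)/2$ we use Example~\ref{salie}(b). The left side of (\ref{BL}) is then $p-1+16/(p+3)<p+1$. No line contains more than four of the $4k$ points of $S$, and $|X|>(k-1)p$. So neither set can be covered by fewer than $k$ lines.
\end{proof}

Example~\ref{salie}(a) also refutes the informal version of the conjecture, since neither of its supports is a dense subset of a union of few lines. It gives equality in Theorem~\ref{two}.

\section{A converse of the Donoho--Stark principle}\label{con}

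We now show that lines are the only obstruction in a large range. The proof compares two dimensions, and the next lemma supplies the upper bound. For each $v$, let $\lambda_v$ be a nonzero linear form on $G$ with $\lambda_v(v)=0$.

\begin{lem}\label{forms}
Let $t_v,t'_v\geq0$ be integers with sums $t$ and $t'$, where $t(t'+1)\leq p$. Put $P=\prod_v\lambda_v^{t_v}$ and $\Theta=\prod_v\partial_v^{t'_v}$. For $d\leq p-2+t'$, let $N_d$ be the space of reduced forms $\Phi\in\F[x_1,x_2]$ of degree $d$ such that
\[P\Phi\in(x_1^p,x_2^p)\qquad\text{and}\qquad\Theta\Phi=0.\]
Then $\sum_d\dim N_d\leq\sum_vt_vt'_v$.
\end{lem}
\begin{proof}
A reduced form that lies in $(x_1^p,x_2^p)$ is zero. So we may assume that $t\geq1$, and then $t+t'\leq p$. Fix $d$ and put $n=d-p$. If $N_d\neq0$, then $-t\leq n\leq t'-2$.

For $\Phi\in N_d$ write $P\Phi=Ax_1^p+Bx_2^p$. The forms $A$ and $B$ have degree $n+t<p$. So they are unique, and they depend linearly on $\Phi$. With $\alpha=A/P$ and $\beta=B/P$ we have $\Phi=x_1^p\alpha+x_2^p\beta$. Derivatives commute with multiplication by $p$-th powers, so
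\[x_1^p\,\Theta\alpha+x_2^p\,\Theta\beta=0.\]
Let $\Pi$ be the product of the $\lambda_v$ with $t_v>0$. Over the common denominator $P\Pi^{t'}$, the numerators of $\Theta\alpha$ and $\Theta\beta$ are forms of degree at most $n-t'+t+tt'<p$. By the last display they are divisible by $x_2^p$ and $x_1^p$, respectively. Hence $\Theta\alpha=\Theta\beta=0$.

Fix $v$ with $t_v>0$. Take linear coordinates $u=\lambda_v$ and $w$ with $w(v)=1$, so that $\partial_v=\partial/\partial w$. The change of coordinates is defined over $\F$. Therefore $\Phi=u^p\alpha_v+w^p\beta_v$, where $(\alpha_v,\beta_v)$ arises from $(\alpha,\beta)$ by an invertible linear map over $\F$. The function $u^p\alpha_v$ has no pole along $u=0$, so neither has $\beta_v$. Expand
\[\alpha_v=\sum_{j\leq t_v}\gamma_{v,j}\,u^{-j}w^{n+j}.\]

Suppose that $\alpha_v$ has a pole of exact order $j\geq1$ along $u=0$. Each of the $t'-t'_v$ factors of $\Theta$ other than $\partial_v$ involves $\partial/\partial u$ with a nonzero coefficient. So the coefficient of $u^{-j-t'+t'_v}w^{n+j-t'_v}$ in $\Theta\alpha_v$ is a nonzero multiple of
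\[\prod_{i=0}^{t'-t'_v-1}(j+i)\;\prod_{i=0}^{t'_v-1}(n+j-i).\]
This coefficient must vanish in $\F$. Every factor is an integer of absolute value less than $p$, and $j+i>0$. We conclude that
\begin{equation}\label{pairs}
1\leq j\leq t_v\qquad\text{and}\qquad0\leq n+j<t'_v.
\end{equation}

Now suppose that $\gamma_{v,j}=0$ for all pairs $(v,j)$ that satisfy (\ref{pairs}). Then $\alpha$ and $\beta$ have no poles. They are therefore polynomials, so $\Phi\in(x_1^p,x_2^p)$ and $\Phi=0$. Thus $\dim N_d$ is at most the number of these pairs. A pair $(v,j)$ with $1\leq j\leq t_v$ satisfies (\ref{pairs}) for exactly $t'_v$ integers $n$, and the lemma follows.
\end{proof}

\begin{teor}\label{str}
Let $f:G\to\bC$ be nonzero, with
\[\max\{|S|,|X|\}\leq p^2/10\qquad\text{and}\qquad|S||X|\leq p^3/5.\]
Then there are families of lines $\cL$ and $\cM$ with the following properties.
\begin{enumerate}
\item[(i)] $|\cL|\leq2|S|/(p+3)$, and more than half of each line of $\cL$ lies in $S$.
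\item[(ii)] $|\cM|\leq2|X|/(p+3)$, and more than half of each line of $\cM$ lies in $X$.
\item[(iii)] $f$ is a linear combination of functions $E_{\ell,m}$ with $\ell\in\cL$ and $m\in\cM$. In particular, $\cL$ covers $S$ and $\cM$ covers $X$.
\end{enumerate}
\end{teor}
\begin{proof}
Choose lines one at a time, each containing at least $(p+3)/2$ points of $S$ that lie on no earlier line, for as long as this is possible. Let $\cL$ be the resulting family, $L$ its union, and $S_0=S\set- L$, where $S\set- L$ denotes set difference. Define $\cM$, $M$ and $X_0$ from $X$ in the same way. Then (i) and (ii) hold, and no line contains more than $(p+1)/2$ points of $S_0$ or of $X_0$.

Let $\cL$ have $t$ lines, of which $t_v$ have direction $v$. Let $\cM$ have $t'$ lines, of which $t'_v$ have normal $v$. Then $t,t'\leq p/5$, and
\[t(t'+1)\leq\frac{4|S||X|}{p^2}+\frac{2|S|}p\leq p.\]
Put $r=p-2-t-t'$, so that $0\leq r\leq p-2$. Since $|X_0|\leq|X|-t'p/2$ and $tp\leq2|S|$,
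\[6|X_0|+2p(t+t')\leq6|X|+4|S|\leq p^2.\]
Hence $6|X_0|<p(2r+6-p)$, and $X_0$ is $r$-independent by Corollary~\ref{ind}(ii). By symmetry, so is $S_0$.

We now bound the dimension of $W=W(S\cup L,X\cup M)$. Let $g\in W$ be $\cO$-valued with $F=\bar g\neq0$, and let $F$ have degree $d$ and top form $\Phi$. We claim that $\Phi$ lies in the space $N_d$ of Lemma~\ref{forms}.

Apply rule 1 of Lemma~\ref{lift} once for each line of $\cM$. The resulting function has Fourier support in $X_0$, so rule 2 gives
\begin{equation}\label{low}
\deg\Bigl(\prod_v\Delta_v^{t'_v}F\Bigr)\leq r.
\end{equation}
By $t'$ applications of Lemma~\ref{diff}(ii), $d\leq p-2+t'$.

Next we shift on the other side. Let $\Lambda$ be the product of affine equations of the lines of $\cL$, scaled so that its part of degree $t$ is $P$. The function $\Lambda F$ is supported in $S_0$, and $d+t+r\leq2p-4$. By Fact~\ref{rm}(i), it annihilates degree $r$. Since $S_0$ is $r$-independent, $\Lambda F$ vanishes on $G$.

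Reducing a polynomial lowers the degree of the monomials divisible by $x_1^p$ or $x_2^p$, and fixes all others. It follows that $P\Phi\in(x_1^p,x_2^p)$. In particular $d\geq p-t$, so $d-t'>r$. The part of degree $d-t'$ of the polynomial in (\ref{low}) is $\Theta\Phi$, and hence $\Theta\Phi=0$. This proves the claim.

Filtering the reduction of $W$ by degree, we get from (\ref{dim}) and Lemma~\ref{forms} that
\[\dim W\leq\sum_vt_vt'_v.\]
On the other hand, $W$ contains the $\sum_vt_vt'_v$ functions $E_{\ell,m}$ with $\ell\in\cL$ and $m\in\cM$. These are linearly independent. Indeed, take a nontrivial combination and a line $\ell$ that occurs in it. By Fact~\ref{cheb}, the terms that belong to $\ell$ have a nonzero sum at $p+1-t'$ or more points of $\ell$. At most $t-1$ of these points lie on other lines of $\cL$, and $t-1<p+1-t'$.

So the functions $E_{\ell,m}$ form a basis of $W$, and $f$ lies in their complex span.
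\end{proof}

\begin{cor}\label{conv}
Let $f:G\to\bC$ be nonzero. If $|S||X|\leq Kp^2$ with $K\leq p/5$, then $f$ is a linear combination of at most $10K$ extremal functions.
\end{cor}
\begin{proof}
If $|S|>p^2/10$, then $f$ is a combination of $|X|<10K$ characters. If $|X|>p^2/10$, then it is a combination of $|S|<10K$ point masses. Otherwise Theorem~\ref{str} applies, and $|\cL||\cM|\leq4K$.
\end{proof}

The next corollary shows that for each fixed $k$, the informal conjecture becomes true once the second coefficient is multiplied by a constant.

\begin{cor}\label{fix}
Let $k\geq2$, and let $f:G\to\bC$ be nonzero with $|X|\leq|S|$. Then
\[\frac{|X|}k+\frac{6k|S|}{p-1}\geq p+1,\]
unless $X$ is covered by fewer than $2k$ lines and contains more than half of each of them.
\end{cor}
\begin{proof}
If the inequality fails, then $|X|<k(p+1)$ and $|S|<p^2/(6k)$. So Theorem~\ref{str} applies, and $|\cM|\leq2|X|/(p+3)<2k$.
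\end{proof}

Finally, for large $k$ the conjecture holds in its precise form.

\begin{teor}\label{large}
If $p\geq13$ and $p+1-\sqrt p/3\leq k\leq p$, then $B(k)$ is true.
\end{teor}
\begin{proof}
Put $q=p+1$ and $\kappa=q-k\leq\sqrt p/3$. Suppose that (\ref{BL}) fails for $f$, and that neither $S$ nor $X$ can be covered by fewer than $\kappa$ lines. Then $\max\{|S|,|X|\}<\kappa q\leq p^2/10$, and $|S||X|<pq^2/9\leq p^3/5$. So Theorem~\ref{str} applies.

Discard the lines that do not occur in the expansion of $f$, and define $t,t',t_v,t'_v$ for the remaining ones. These still cover $S$ and $X$, so $\kappa\leq t,t'\leq p/5$.

Let $\ell$ be a remaining line of $\cL$, with direction $v$. By Fact~\ref{cheb}, the terms that belong to $\ell$ have a nonzero sum at $q-t'_v$ or more points of $\ell$. At most $t-t_v$ of these points lie on other remaining lines. The same argument applies to $\hat f$. Hence
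\[|S|\geq\sum_vt_v(q-t+t_v-t'_v),\qquad|X|\geq\sum_vt'_v(q-t'+t'_v-t_v).\]
Adding, we obtain
\[|S|+|X|\geq t(q-t)+t'(q-t')+\sum_v(t_v-t'_v)^2\geq2\kappa k.\]
Since $\kappa\leq k$, the left side of (\ref{BL}) is at least
\[\frac{|S|+|X|}2\Bigl(\frac1k+\frac1\kappa\Bigr)\geq k+\kappa=p+1.\]
This is a contradiction.
\end{proof}

\section{Conclusion}

We have used polynomials in characteristic $p$ to show that the Bir\'o--Lev conjecture is false as stated, and to determine exactly which of its cases with $k<p/2$ are true (Theorem~\ref{main}). The same method describes all functions within a factor $p/5$ of equality in the Donoho--Stark inequality on $\F^2$ (Corollary~\ref{conv}). It also gives the asymptotically optimal weight up to which codewords of planes of prime order lie on few lines (Theorem~\ref{code}).

We have not decided $B(k)$ for $p/2<k<p+1-\sqrt p/3$. Nor do we know whether the hypothesis $|S||X|\leq p^3/5$ can be dropped from Theorem~\ref{str}. It is used only in order to apply Lemma~\ref{forms}. Removing it would give $B(k)$ for all $k\geq(1-c)p$, with an absolute constant $c>0$.

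\end{document}
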